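\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[noadjust]{cite}
\usepackage{hyperref}
\usepackage[noabbrev,capitalise,nameinlink]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\des}{\operatorname{des}}
\newcommand{\pk}{\operatorname{peak}}
\newcommand{\type}{\operatorname{type}}
\newcommand{\Lt}{\mathsf L}
\newcommand{\Rt}{\mathsf R}
\newcommand{\TT}{\mathsf T}

\begin{document}

\title[Newton Inequalities and Nonreal Zeros in Stack-Sorting Fibers]
{Newton Inequalities and Nonreal Zeros \\ in Stack-Sorting Fibers}
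\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_\pi(x)$ be the polynomial that counts, by descents, the preimages of a permutation $\pi\in S_n$ under West's stack-sorting map. Defant recently showed that $D_\pi(x)$ is ultra-log-concave of order $n-1$. He has conjectured that it is real-rooted and that its $\gamma$-polynomial is log-concave. We disprove the first conjecture and prove the second. More precisely, $D_\pi(x)$ satisfies Newton's inequalities for its true degree, yet it has nonreal zeros for an explicit $\pi\in S_{222}$, and the zeros of these polynomials are dense in the complex plane. We also show that ultra-log-concavity survives when every entry receives arbitrary nonnegative weights for being a peak, a valley, a double ascent, or a double descent. The proof is an elementary induction on pairs of configurations. The same induction proves Wagner's conjecture that the numbers of $(f,g)$-factors of a graph with a given number of edges form a log-concave sequence.
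\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Stack-Sorting Fibers}
West's \dfn{stack-sorting map} $s$ acts on words with distinct positive integer letters \cite{West}. It fixes the empty word, and it satisfies $s(LmR)=s(L)s(R)m$ when $m$ is the largest letter of $LmR$. Write $\des(\sigma)$ for the number of indices $i$ with $\sigma_i>\sigma_{i+1}$. For $\pi\in S_n$, put
\[D_\pi(x)=\sum_{\sigma\in s^{-1}(\pi)}x^{\des(\sigma)}.\]

A polynomial $\sum_{j=0}^db_jx^j$ with nonnegative coefficients is \dfn{ultra-log-concave of order $d$} if the set $\{j:b_j>0\}$ is an interval (possibly empty) and
\begin{equation}\label{eq:newton}
 b_j^2\geq\Bigl(1+\frac1j\Bigr)\Bigl(1+\frac1{d-j}\Bigr)b_{j-1}b_{j+1}\qquad\text{for }0<j<d.
\end{equation}
These are Newton's inequalities, which hold for every real-rooted polynomial of degree at most $d$. They become stronger as $d$ decreases.

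B\'ona \cite{Bona} showed that the coefficients of $D_\pi(x)$ are symmetric and unimodal, and Br\"and\'en \cite{Actions} showed that $D_\pi(x)$ is $\gamma$-nonnegative. Defant conjectured that every nonzero $D_\pi(x)$ is real-rooted \cite{Counting,Fertilitopes}; see also \cite[Conjecture~9.1]{Defant}. The strongest result in this direction is his recent theorem that $D_\pi(x)$ is ultra-log-concave of order $n-1$ \cite[Theorem~1.1]{Defant}.

Suppose $\pi$ has $k$ descents and a nonempty fiber. By the fertility formula recalled in \eqref{eq:fertility}, $x^{-k}D_\pi(x)$ is a polynomial of degree $n-1-2k$ with nonzero constant term. Real-rootedness would therefore give Newton's inequalities of order $n-1-2k$. Our first result is that these inequalities do hold. It follows quickly by dualizing the matroid found in \cite{Defant}.

\begin{theorem}\label{thm:newton}
If $\pi\in S_n$ has $k$ descents and $s^{-1}(\pi)\neq\varnothing$, then $x^{-k}D_\pi(x)$ is ultra-log-concave of order $n-1-2k$.
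\end{theorem}

The conjecture itself is false.

\begin{theorem}\label{thm:counter}
Let $\pi\in S_{222}$ be the concatenation of the four words
\[158,157,\ldots,97;\qquad 63,64,61,62,\ldots,3,4,1,2;\qquad 65,66,\ldots,96;\qquad 159,160,\ldots,222.\]
Then
\[D_\pi(x)=32x^{93}(1+x)^{29}\bigl(3163(1+x)^6+4718x(1+x)^4+1583x^2(1+x)^2+155x^3\bigr),\]
and this polynomial has four nonreal zeros.
\end{theorem}

One might hope to rescue the conjecture by confining the zeros to a half-plane or a sector. The next result, which has the same form as Sokal's theorem on chromatic roots \cite{Sokal}, rules out every such statement.

\begin{theorem}\label{thm:dense}
The zeros of the nonzero polynomials $D_\pi(x)$, taken over all permutations $\pi$, form a dense subset of $\CC$.
\end{theorem}

The polynomials $xD_\pi(x)$ are sums of products of Narayana polynomials over the lattice points of integral binary nestohedra \cite{Fertilitopes}. Hence, \cref{thm:counter} also gives a negative answer to \cite[Question~6.1]{Fertilitopes}, which asks whether such sums are real-rooted for all integral nestohedra or all integral generalized permutohedra.

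\subsection{Weighted Fibers and Peaks}
The \dfn{type} of an entry $a$ of $\sigma\in S_n$ is the set $\type_\sigma(a)\subseteq\{\Lt,\Rt\}$ that contains $\Lt$ if $a$ is immediately preceded by a smaller entry and contains $\Rt$ if $a$ is immediately followed by a smaller entry. Entries of types $\varnothing$, $\{\Lt\}$, $\{\Rt\}$, and $\{\Lt,\Rt\}$ are called \dfn{valleys}, \dfn{double ascents}, \dfn{double descents}, and \dfn{peaks}, respectively. Let $\pk(\sigma)$ be the number of peaks.

Defant proved that ultra-log-concavity of order $n-1$ persists when each peak has weight $\lambda$, provided $0\leq\lambda\leq2$ \cite[Theorem~1.3]{Defant}. The bound $2$ is the point at which the quadratic kernel in his proof stops being Lorentzian. Our main positive result needs no restriction on the weights.

\begin{theorem}\label{thm:weights}
Let $\pi\in S_n$ have $k$ descents. For each $a\in[n]$ and $\tau\subseteq\{\Lt,\Rt\}$, choose a real number $w_a(\tau)\geq0$. Then
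\[\sum_{\sigma\in s^{-1}(\pi)}x^{\des(\sigma)}\prod_{a=1}^nw_a(\type_\sigma(a))\]
is ultra-log-concave of order $n-1-k$.
\end{theorem}

The \dfn{$\gamma$-polynomial} $\Gamma_\pi(z)$ of the fiber is determined by
\begin{equation}\label{eq:gamma}
 D_\pi(x)=(1+x)^{n-1}\,\Gamma_\pi\Bigl(\frac{x}{(1+x)^2}\Bigr).
\end{equation}
Defant conjectured that it is log-concave \cite[Conjecture~9.3]{Defant}, observing that this would follow from real-rootedness. That route is closed, but the conjecture is true.

\begin{corollary}\label{cor:gamma}
Let $\pi\in S_n$ have $k$ descents. The polynomials
\[z^{-k}\Gamma_\pi(z),\qquad z^{-k}\sum_{\sigma\in s^{-1}(\pi)}z^{\pk(\sigma)},\qquad\text{and}\qquad \sum_{\sigma\in s^{-1}(\pi)}\lambda^{\pk(\sigma)}z^{\des(\sigma)}\quad(\lambda\geq0)\]
are ultra-log-concave of order $n-1-k$. In particular, $\Gamma_\pi(z)$ is log-concave.
\end{corollary}

\subsection{Folding}
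We derive \cref{thm:weights} from a general criterion, \cref{thm:folding}. To compare $b_j^2$ with $b_{j-1}b_{j+1}$, we sort pairs of configurations by the unordered pair of states they display at each site. This grouping is standard; Dowling used it for independent sets of matroids \cite{Dowling}. Van den Berg and Gandolfi call it \emph{folding} \cite{BG}, and Gandolfi iterated it to prove correlation inequalities \cite{Gandolfi}. Kahn and Neiman \cite{KN} showed that a suitable inequality in every fold implies ultra-log-concavity, and we use their argument for that step.

Our contribution is the proof of the inequality inside a fold. Folding a second time turns the desired inequality $y\leq x$ between two counts into $y^2-y\leq x^2-x$, which follows by induction. It then remains only to exclude $(x,y)=(0,1)$, and for this it is enough to exhibit a single configuration.

The criterion also applies to graphs. Given a finite graph $G$, possibly with loops and multiple edges, and functions $f,g$ from its vertices to the nonnegative integers, an \dfn{$(f,g)$-factor} is a set $H$ of edges with $f(v)\leq\deg_H(v)\leq g(v)$ at every vertex $v$. Wagner proved that the polynomial counting these sets by size is real-rooted when $g\leq f+1$, and he conjectured that its coefficients are always log-concave with no internal zeros \cite[Example~4.2 and Conjecture~4.7]{Wagner}. We are not aware of an earlier proof.

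\begin{theorem}\label{thm:factors}
Let $G$ be a finite graph with $N$ edges, each edge $e$ having a weight $\lambda_e\geq0$. For all $f$ and $g$, the polynomial $\sum_Hx^{|H|}\prod_{e\in H}\lambda_e$, summed over the $(f,g)$-factors $H$ of $G$, is ultra-log-concave of order $N$.
\end{theorem}

\subsection{Outline}
\Cref{sec:prelim} collects the known results that we use. In \cref{sec:encoding}, we describe a fiber by linear inequalities and prove \cref{thm:newton}. \Cref{sec:folding} establishes the folding criterion, and \cref{sec:weighted} deduces \cref{thm:weights}, \cref{cor:gamma}, and \cref{thm:factors}. \Cref{sec:zeros}, which is independent of the two sections before it, proves \cref{thm:counter,thm:dense}. \Cref{sec:questions} records what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\ldots,n\}$, and $[a,b]$ denotes an interval of integers. A family of sets is \dfn{laminar} if any two of its members are disjoint or nested.

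\subsection{Decreasing Binary Trees}
In a \dfn{binary plane tree}, each vertex has at most one left child and at most one right child. A labeling by $[n]$ is \dfn{decreasing} if each child has a smaller label than its parent. Reading the labels in inorder (left subtree, root, right subtree) is a bijection from decreasing binary plane trees to $S_n$. If a tree has inorder reading $\sigma$, then its postorder reading (left subtree, right subtree, root) is $s(\sigma)$. Moreover, the vertex labeled $a$ has a left child exactly when $\Lt\in\type_\sigma(a)$, and it has a right child exactly when $\Rt\in\type_\sigma(a)$. See \cite[Section~2.1]{Defant} for these standard facts.

\subsection{The Fertility Formula}
Let $N_q(x)=\sum_{j=1}^q\frac1q\binom qj\binom q{j-1}x^j$ be the Narayana polynomial. If $\pi\in S_n$ has $k$ descents, then there is a set $\mathcal V(\pi)$ of compositions of $n-k$ into $k+1$ positive parts such that
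\begin{equation}\label{eq:fertility}
 xD_\pi(x)=\sum_{(q_0,\ldots,q_k)\in\mathcal V(\pi)}\prod_{i=0}^kN_{q_i}(x);
\end{equation}
see \cite[Corollary~2.4]{Fertilitopes}. We use this formula only for the remarks in \cref{sec:intro}.

\subsection{Ultra-Log-Concavity and Matroids}
Suppose $f(x)$ is ultra-log-concave of order $d$. It is immediate from \eqref{eq:newton} that $x^df(1/x)$ and $f(cx)$, for $c>0$, are ultra-log-concave of order $d$, and that $f(x)$ and $xf(x)$ are ultra-log-concave of order $d+1$. In particular, each of \cref{thm:newton,thm:weights} contains \cite[Theorem~1.1]{Defant}.

If $\mathcal A$ is a laminar family of subsets of a finite set and each $A\in\mathcal A$ has a nonnegative integer capacity, then the sets that meet each $A$ in at most its capacity are the independent sets of a matroid \cite{FifeOxley}. The basis generating polynomial of any matroid is Lorentzian \cite[Theorem~3.10]{BH}, and specializing it to two variables gives the following statement.

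\begin{theorem}[Br\"and\'en and Huh \cite{BH}]\label{thm:BH}
Let $\mathsf M$ be a matroid of rank $m$, and let $S$ be a subset of its ground set. Then $\sum_Bx^{|B\cap S|}$, summed over the bases $B$ of $\mathsf M$, is ultra-log-concave of order $m$.
\end{theorem}

\subsection{Zeros of Polynomials}
If polynomials of bounded degree converge coefficientwise to a nonzero polynomial $f$, then every zero of $f$ is a limit of their zeros, by Hurwitz's theorem. We also need a classical result on the partial sums $e_b(\xi)=\sum_{h=0}^b\xi^h/h!$.

\begin{theorem}[Szeg\H{o} \cite{Szego}]\label{thm:Szego}
The limit points, as $b\to\infty$, of the zeros of $e_b(b\xi)$ are exactly the points of the curve $\{\xi\in\CC:|\xi e^{1-\xi}|=1,\ |\xi|\leq1\}$.
\end{theorem}

The function $|\xi e^{1-\xi}|$ vanishes at $0$ and is at least $1$ on the unit circle, so this curve meets every ray from the origin. Consequently, the arguments of the zeros of the polynomials $e_b$ are dense modulo $2\pi$.

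\section{Type Sequences and the Dual Matroid}\label{sec:encoding}

\subsection{Type Sequences}
Fix $\pi\in S_n$ with $k$ descents. For $i\in[n]$, let $I_i$ be the longest interval of positions that ends at $i$ and on which $\pi_i$ is the largest entry. The entry just before $I_i$, if there is one, exceeds $\pi_i$. Therefore,
\begin{equation}\label{eq:nested}
 j\in I_i\setminus\{i\}\quad\text{implies}\quad I_j\subseteq I_i\setminus\{i\}.
\end{equation}
If $j<i$ and $I_j$ meets $I_i$, then $j\in I_i$. Hence, these intervals form a laminar family.

Let $\Omega_\pi$ be the set of sequences $\omega=(\omega_1,\ldots,\omega_n)$ of subsets of $\{\Lt,\Rt\}$ satisfying
\begin{equation}\label{eq:constraints}
 \sum_{j\in I_i}|\omega_j|\leq|I_i|-1\quad\text{for all }i\in[n],\qquad\text{and}\qquad\sum_{j=1}^n|\omega_j|=n-1.
\end{equation}
The next proposition restates, in different coordinates, Defant's description of a fiber \cite[Theorems~1.2 and~3.4]{Defant}. We include a direct proof.

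\begin{proposition}\label{prop:encoding}
The map $\sigma\mapsto(\type_\sigma(\pi_1),\ldots,\type_\sigma(\pi_n))$ is a bijection from $s^{-1}(\pi)$ to $\Omega_\pi$.
\end{proposition}

\begin{proof}
Number the vertices of a binary plane tree $1,\ldots,n$ in postorder, and let $\omega_i$ be the set of sides on which vertex $i$ has a child. The tree is recovered from $\omega$ by maintaining a list of trees, initially empty. At step $i$, remove the last $|\omega_i|$ trees, attach them in order below a new root $i$ on the sides given by $\omega_i$, and append the result. A sequence $\omega$ comes from a tree exactly when every step is possible and one tree remains.

The subtree rooted at $i$ occupies an interval ending at $i$. Giving each vertex $i$ the label $\pi_i$ thus produces a decreasing tree if and only if the subtree at $i$ lies in $I_i$ for every $i$. We must show that the trees with this property correspond to $\Omega_\pi$.

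In such a tree, every child of a vertex of $I_i$ lies in $I_i\setminus\{i\}$, by \eqref{eq:nested}. This gives the inequalities in \eqref{eq:constraints}, and the equation there counts all edges.

Conversely, let $\omega\in\Omega_\pi$. Assume that each step $j<i$ was possible and built a tree inside $I_j$. By \eqref{eq:nested}, the steps $j\in I_i\setminus\{i\}$ removed only trees inside $I_i\setminus\{i\}$. Just before step $i$, the list therefore ends with
\[|I_i|-1-\sum_{j\in I_i\setminus\{i\}}|\omega_j|\geq|\omega_i|\]
trees inside $I_i$. So step $i$ is possible and builds a tree inside $I_i$. The final list has $n-(n-1)=1$ tree.
\end{proof}

Under this bijection, $\des(\sigma)$ is the number of $i$ with $\Rt\in\omega_i$. Let $\mathcal C_\pi\subseteq\{0,1,2\}^n$ be the set of vectors $(|\omega_1|,\ldots,|\omega_n|)$ with $\omega\in\Omega_\pi$. A vector in $\mathcal C_\pi$ with $j$ coordinates equal to $2$ has $n-1-2j$ coordinates equal to $1$. At each of the latter, we may freely choose $\{\Lt\}$ or $\{\Rt\}$, so the vector contributes $x^j(1+x)^{n-1-2j}$ to $D_\pi(x)$. By \eqref{eq:gamma},
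\begin{equation}\label{eq:gammaCount}
 \Gamma_\pi(z)=\sum_{c\in\mathcal C_\pi}z^{|\{i\,:\,c_i=2\}|}.
\end{equation}

\begin{example}
For $\pi=2135467$, the intervals $I_1,I_2,I_5$ are singletons, and $I_i=[1,i]$ for $i\in\{3,4,6,7\}$. The conditions \eqref{eq:constraints} reduce to $c_1=c_2=c_5=0$, $c_3+c_4\leq3$, and $c_3+c_4+c_6+c_7=6$. Five solutions have two coordinates equal to $2$, and two solutions have three. Thus, $\Gamma_\pi(z)=5z^2+2z^3$, as in \cite[Example~3.3]{Defant}.
\end{example}

\subsection{Duality}
We have $I_i=\{i\}$ exactly when $i=1$ or $\pi_{i-1}>\pi_i$, and then \eqref{eq:constraints} forces $\omega_i=\varnothing$. The set
\[E=\{i\in[n]:|I_i|\geq2\}\]
of remaining positions has size $n-1-k$. When the fiber is nonempty, $\pi_n=n$, so $I_n=[n]$.

\begin{proof}[Proof of \cref{thm:newton}]
Identify $\omega\in\Omega_\pi$ with the subset $\{(i,\epsilon):\epsilon\in\omega_i\}$ of $E\times\{\Lt,\Rt\}$. For $i\in E$, give the set $(I_i\cap E)\times\{\Lt,\Rt\}$ capacity $|I_i|-1$. The resulting matroid has rank at most $n-1$, and $\Omega_\pi$ is its nonempty collection of independent sets of size $n-1$. Hence, $\Omega_\pi$ is its set of bases.

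The dual matroid has rank $2(n-1-k)-(n-1)=n-1-2k$. The basis corresponding to $\sigma$ contains $n-1-\des(\sigma)$ elements of $E\times\{\Lt\}$, so its complement contains $\des(\sigma)-k$ of them. Apply \cref{thm:BH} to the dual matroid with $S=E\times\{\Lt\}$.
\end{proof}

\section{A Folding Criterion for Ultra-Log-Concavity}\label{sec:folding}

\subsection{Interpolating Families}
Fix a finite set $V$ of \dfn{sites} and a finite set $\TT$ of \dfn{states}, some of which are \dfn{marked}. For $\omega\in\TT^V$, let $X(\omega)$ be the set of sites at which $\omega$ has a marked state, and put $t(\omega)=|X(\omega)|$. A function on $\TT^V$ is \dfn{additive} if it has the form $\omega\mapsto\sum_{v\in V}f_v(\omega_v)$ for some functions $f_v\colon\TT\to\RR$. For instance, $t$ is additive.

Fix a collection $\Phi$ of additive functions. We say that $\eta\in\TT^V$ lies \dfn{between} $\omega$ and $\omega'$ if $\eta_v\in\{\omega_v,\omega'_v\}$ for every $v\in V$ and $\varphi(\eta)$ is weakly between $\varphi(\omega)$ and $\varphi(\omega')$ for every $\varphi\in\Phi$. A family $\Omega\subseteq\TT^V$ is \dfn{interpolating} if the following conditions hold for all $\omega,\omega'\in\Omega$.
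\begin{itemize}
\item[(I1)] Everything between $\omega$ and $\omega'$ belongs to $\Omega$.
\item[(I2)] For each integer $j$ with $t(\omega')<j<t(\omega)$, some $\eta$ between $\omega$ and $\omega'$ has $t(\eta)=j$.
\end{itemize}

\begin{theorem}\label{thm:folding}
Let $\Omega\subseteq\TT^V$ be interpolating, and let $w(\omega)=\prod_{v\in V}w_v(\omega_v)$ for some functions $w_v\colon\TT\to\RR_{\geq0}$. Then $\sum_{\omega\in\Omega}w(\omega)x^{t(\omega)}$ is ultra-log-concave of order $|V|$.
\end{theorem}

\subsection{Folds}
A \dfn{frame} is a tuple $F=(F_v)_{v\in V}$ of subsets of $\TT$, each of size $1$ or $2$. For $\omega\in\prod_vF_v$, define $\overline\omega$ by the condition $\{\omega_v,\overline\omega_v\}=F_v$ for all $v$. If $\varphi$ is additive, then $\varphi(\omega)+\varphi(\overline\omega)$ depends only on $F$; we denote it by $\varphi(F)$. The \dfn{fold} of $\Omega$ along $F$ is
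\[\Omega^F=\Bigl\{\omega\in\prod_{v\in V}F_v:\omega\in\Omega\text{ and }\overline\omega\in\Omega\Bigr\}.\]
Each pair $(\omega,\omega')$ has a frame, namely $(\{\omega_v,\omega'_v\})_{v\in V}$. The pairs in $\Omega\times\Omega$ with frame $F$ are exactly the pairs $(\omega,\overline\omega)$ with $\omega\in\Omega^F$.

\begin{lemma}\label{lem:fold}
Every fold of an interpolating family is interpolating.
\end{lemma}

\begin{proof}
Condition (I2) passes to subfamilies. For (I1), let $\eta$ lie between $\omega,\omega'\in\Omega^F$. Then $\eta\in\Omega\cap\prod_vF_v$. Since $\varphi(\overline\eta)=\varphi(F)-\varphi(\eta)$ for $\varphi\in\Phi$, the configuration $\overline\eta$ lies between $\overline\omega$ and $\overline{\omega'}$. Thus, $\overline\eta\in\Omega$.
\end{proof}

The following proposition is the heart of the argument.

\begin{proposition}\label{prop:key}
Fix an integer $j$, a site $v$, and a state $\tau$. Let $\Omega$ be interpolating, and let $F$ be a frame with $t(F)=2j$, $|F_v|=2$, and $\tau\in F_v$. Put
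\[a_i(\Omega,F)=|\{\omega\in\Omega^F:t(\omega)=i,\ \omega_v=\tau\}|.\]
Then $a_{j+1}(\Omega,F)\leq a_j(\Omega,F)$.
\end{proposition}

\begin{proof}
We use induction on the number of two-element sets in $F$, treating all interpolating families at once. Bars will refer to the frame $F$. The family $\Psi=\Omega^F$ is interpolating by \cref{lem:fold}, and it is closed under $\omega\mapsto\overline\omega$. Write $a_i=a_i(\Omega,F)$.

Let $P_i$ be the set of pairs $(\omega,\omega')\in\Psi\times\Psi$ such that
\[\omega_v=\tau,\qquad\omega'_v\neq\tau,\qquad t(\omega)=i,\qquad t(\omega')=2j-i.\]
These conditions say that both $\omega$ and $\overline{\omega'}$ are counted by $a_i$. Hence, $|P_i|=a_i^2$. Sorting the pairs in $P_i$ by their frames gives
\[a_i^2=\sum_Ga_i(\Psi,G),\]
where $G$ ranges over the frames with $t(G)=2j$, $G_v=F_v$, and $G_u\subseteq F_u$ for all $u\in V$. The term $G=F$ equals $a_i$ because $\Psi^F=\Psi$. Every other $G$ has fewer two-element sets than $F$, so $a_{j+1}(\Psi,G)\leq a_j(\Psi,G)$ by induction. (If there is no other $G$, no hypothesis is needed.) It follows that
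\[a_{j+1}^2-a_{j+1}\leq a_j^2-a_j.\]
The function $y\mapsto y^2-y$ is strictly increasing on the positive integers and vanishes at $0$ and $1$. Thus, either $a_{j+1}\leq a_j$ or $(a_j,a_{j+1})=(0,1)$.

Suppose $a_{j+1}=1$, and choose $\omega\in\Psi$ with $t(\omega)=j+1$. Then $\overline\omega\in\Psi$ and $t(\overline\omega)=j-1$. By (I1) and (I2), some $\eta\in\Psi$ has $t(\eta)=j$. Also, $\overline\eta\in\Psi$ and $t(\overline\eta)=j$. One of $\eta$ and $\overline\eta$ has state $\tau$ at $v$, so $a_j\geq1$. This excludes the second alternative.
\end{proof}

\subsection{Summing over Frames}
The next inequality is the one on which the proof of \cite[Theorem~1]{KN} rests. We give a short proof for completeness.

\begin{lemma}[Kahn and Neiman]\label{lem:KN}
Let $N=|V|$, and let $\mu$ be a real function on the $j$-element subsets of $V$. Then
\[\sum_{X,Y}\frac{|X\setminus Y|}{|X\setminus Y|+1}\,\mu(X)\mu(Y)\leq\frac{j(N-j)}{(j+1)(N-j+1)}\Bigl(\sum_X\mu(X)\Bigr)^2.\]
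\end{lemma}

\begin{proof}
Let $K(X,Y)=1/(|X\setminus Y|+1)=\int_0^1u^{|X\triangle Y|/2}\,\mathrm du$. For $0\leq u\leq1$, the matrix with entries $u^{|X\triangle Y|/2}$ is a principal submatrix of a tensor power of the positive semidefinite matrix $\left(\begin{smallmatrix}1&\sqrt u\\ \sqrt u&1\end{smallmatrix}\right)$. So $K$ is positive semidefinite. By Vandermonde's identity, every row of $K$ has sum
\[\sum_{p\geq0}\frac1{p+1}\binom jp\binom{N-j}p=\frac1{j+1}\binom{N+1}j.\]
The constant vector is therefore an eigenvector of $K$. Discarding the component of $\mu$ orthogonal to it gives
\[\sum_{X,Y}K(X,Y)\mu(X)\mu(Y)\geq\frac{\binom{N+1}j}{(j+1)\binom Nj}\Bigl(\sum_X\mu(X)\Bigr)^2=\frac{N+1}{(j+1)(N-j+1)}\Bigl(\sum_X\mu(X)\Bigr)^2.\]
Subtract both sides from $(\sum_X\mu(X))^2$.
\end{proof}

\begin{proof}[Proof of \cref{thm:folding}]
Let $h_j$ be the coefficient of $x^j$. A configuration between two configurations of positive weight has positive weight. By (I1) and (I2), the set $\{j:h_j>0\}$ is an interval.

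Fix $0<j<|V|$ and a frame $F$ with $t(F)=2j$. Let $U$ be the set of sites $v$ for which $F_v$ consists of one marked and one unmarked state. Then $|U|=2p$ for some integer $p\geq0$, and each $\omega\in\Omega^F$ with $t(\omega)=j+i$ has exactly $p+i$ marked states on $U$. In particular, $p=|X(\omega)\setminus X(\overline\omega)|$ when $t(\omega)=j$. Let $b_i$ be the number of $\omega\in\Omega^F$ with $t(\omega)=i$. Apply \cref{prop:key} at each $v\in U$, taking $\tau$ to be the marked state in $F_v$, and add the results. This gives
\[(p+1)b_{j+1}\leq pb_j.\]

The product $w(\omega)w(\overline\omega)$ depends only on $F$. Multiply the last inequality by this product, divide by $p+1$, and sum over all frames with $t(F)=2j$. We obtain
\[h_{j+1}h_{j-1}\leq\sum_{\substack{\omega,\omega'\in\Omega\\ t(\omega)=t(\omega')=j}}\frac{|X(\omega)\setminus X(\omega')|}{|X(\omega)\setminus X(\omega')|+1}\,w(\omega)w(\omega').\]
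Now \eqref{eq:newton} follows from \cref{lem:KN}, with $\mu(X)$ the total weight of the $\omega\in\Omega$ such that $X(\omega)=X$.
\end{proof}

\section{Weighted Fibers and Graph Factors}\label{sec:weighted}

In both applications, we verify (I2) by a version of the classical decomposition into alternating paths.

\subsection{Weighted Fibers}
Fix $\pi\in S_n$ with $k$ descents and a nonempty fiber. Take the sites to be the positions in $E$ and the states to be the subsets of $\{\Lt,\Rt\}$. Mark the two states containing $\Rt$, so that $t$ counts descents. Let $\Phi$ consist of the functions $\varphi_i(\omega)=\sum_{j\in I_i\cap E}|\omega_j|$ for $i\in[n]$.

\begin{proposition}\label{prop:interpolating}
The family $\Omega_\pi$ is interpolating.
\end{proposition}

\begin{proof}
The conditions \eqref{eq:constraints} confine each $\varphi_i$ to an interval, so (I1) holds.

Let $\omega,\omega'\in\Omega_\pi$, and put $\delta_j=|\omega_j|-|\omega'_j|$. At each $j\in E$, place $|\delta_j|$ tokens carrying the sign of $\delta_j$. For $i=1,\ldots,n$ in turn, match unmatched tokens of opposite signs in $I_i$ until all the unmatched tokens in $I_i$ have the same sign. Since $I_n=[n]$ and $\sum_j\delta_j=0$, every token is eventually matched. By laminarity, a token in $I_i$ that is matched during the first $i$ rounds has its partner in $I_i$. Consequently, the tokens in $I_i$ whose partners are outside $I_i$ all have the same sign. Call them the \dfn{outgoing} tokens of $I_i$.

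Form a multigraph on $E$ with one edge for each matched pair of tokens. The vertex $j$ has degree $|\delta_j|$. For a union $K$ of connected components, let $\eta^K$ agree with $\omega'$ on $K$ and with $\omega$ elsewhere. Matched pairs inside $I_i$ cancel, so
\[\varphi_i(\omega)-\varphi_i(\eta^K)=\sum_{j\in I_i\cap K}\delta_j\]
is the signed number of outgoing tokens of $I_i$ that lie in $K$. This is weakly between $0$ and the signed number of all outgoing tokens of $I_i$, which is $\varphi_i(\omega)-\varphi_i(\omega')$. Hence, $\eta^K$ lies between $\omega$ and $\omega'$.

We claim that adding one component $C$ to $K$ changes $t(\eta^K)$ by at most $1$. Define $\beta(\{\Rt\})=1$, $\beta(\{\Lt\})=-1$, and $\beta(\varnothing)=\beta(\{\Lt,\Rt\})=0$. Then $(|\tau|+\beta(\tau))/2$ is $1$ if $\tau$ is marked and $0$ otherwise. The four points $(|\tau|-1,\beta(\tau))$ are $(\pm1,0)$ and $(0,\pm1)$, so
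\[|\beta(\omega_j)-\beta(\omega'_j)|\leq2-|\delta_j|.\]
Since $\sum_{j\in C}\delta_j=0$, the change in $t$ has absolute value
\[\frac12\Bigl|\sum_{j\in C}\bigl(\beta(\omega_j)-\beta(\omega'_j)\bigr)\Bigr|\leq\frac12\sum_{j\in C}(2-|\delta_j|).\]
The right side is the number of vertices of $C$ minus its number of edges, which is at most $1$ because $C$ is connected. This proves the claim. Adding the components one at a time leads from $\omega$ to $\omega'$ through every intermediate value of $t$, so (I2) holds.
\end{proof}

\begin{proof}[Proof of \cref{thm:weights}]
We may assume that the fiber is nonempty. By \cref{prop:encoding}, the polynomial in the theorem is the constant $\prod_{i\notin E}w_{\pi_i}(\varnothing)$ times
\[\sum_{\omega\in\Omega_\pi}x^{t(\omega)}\prod_{i\in E}w_{\pi_i}(\omega_i).\]
Since $|E|=n-1-k$, the result follows from \cref{prop:interpolating} and \cref{thm:folding}.
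\end{proof}

\begin{proof}[Proof of \cref{cor:gamma}]
Give double ascents weight $0$ and all other types weight $1$. A vector in $\mathcal C_\pi$ with $j$ coordinates equal to $2$ then contributes one permutation, which has $n-1-j$ descents. By \eqref{eq:gammaCount} and \cref{thm:weights}, $z^{n-1}\Gamma_\pi(1/z)$ is ultra-log-concave of order $n-1-k$. Its reversal with respect to this order is $z^{-k}\Gamma_\pi(z)$. The same vector accounts for $2^{n-1-2j}$ permutations in the whole fiber, each with $j$ peaks. Hence, $\sum_\sigma z^{\pk(\sigma)}=2^{n-1}\Gamma_\pi(z/4)$, which handles the second polynomial. For the third, give peaks weight $\lambda$ and all other types weight $1$.
\end{proof}

Similarly, giving valleys, double ascents, double descents, and peaks the weights $L$, $a$, $b$, and $1$ shows that the hypothesis $L\leq2ab$ can be deleted from Defant's theorem on colored trees \cite[Theorem~5.1]{Defant}.

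\subsection{Graph Factors}

\begin{proof}[Proof of \cref{thm:factors}]
Take the sites to be the edges of $G$, with the two states ``absent'' and ``present.'' Mark the latter, and let $\Phi$ consist of the vertex degrees. The family of $(f,g)$-factors satisfies (I1).

Let $H$ and $H'$ be $(f,g)$-factors. At each vertex, match half-edges belonging to $H\setminus H'$ with half-edges belonging to $H'\setminus H$ until the unmatched ones all belong to the same side. This splits $H\triangle H'$ into open and closed trails that alternate between $H\setminus H'$ and $H'\setminus H$. Switching $H$ along one trail changes $|H|$ by at most $1$. Switching along any collection of the trails changes the degree of a vertex $v$ by the signed number of unmatched half-edges at $v$ in those trails. That number is weakly between $0$ and $\deg_{H'}(v)-\deg_H(v)$. Switching the trails one at a time therefore proves (I2), and \cref{thm:folding} applies.
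\end{proof}

\section{Nonreal Zeros}\label{sec:zeros}

The source of the nonreal zeros is the truncated binomial $(1+y)^3-1$. We construct fibers in which one of the inequalities \eqref{eq:constraints} has, in the limit, the effect of deleting the first terms of a binomial expansion.

\subsection{A Family of Permutations}
Fix positive integers $r,u,a,b$, and put $d=a+b$. Let $\pi(r,u,a,b)$ be the permutation of size $n=3r+2u+d-1$ obtained by concatenating four segments:
\begin{itemize}
\item $A$ is the decreasing run $3r+a+u-1,\ldots,3r+a$, of length $u$;
\item $B$ is the sequence of $r$ ascending pairs $2r-1,2r,\,2r-3,2r-2,\,\ldots,\,1,2$;
\item $C$ is the increasing run $2r+1,\ldots,3r+a-1$, of length $r+a-1$;
\item $D$ is the increasing run $3r+a+u,\ldots,n$, of length $u+b$.
\end{itemize}
This permutation $\pi$ has $k=u+r-1$ descents. We use the same letters for the corresponding sets of positions, and we write $B'$ for the set of second positions of the pairs in $B$.

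The interval $I_i$ is a singleton for $i\in A\cup(B\setminus B')$, and it has two elements for $i\in B'$. It begins at the first position of $B$ for $i\in C$, and it begins at $1$ for $i\in D$. Hence, a vector $c\in\mathcal C_\pi$ is determined by its \dfn{deficits}
\[\varepsilon_i=1-c_i\in\{0,1\}\quad(i\in B'),\qquad\varepsilon_i=2-c_i\in\{0,1,2\}\quad(i\in C\cup D).\]

\begin{lemma}\label{lem:deficits}
For $\pi=\pi(r,u,a,b)$, the deficit vectors of the elements of $\mathcal C_\pi$ are those satisfying the following conditions.
\begin{itemize}
\item[(D1)] The total deficit is $d$.
\item[(D2)] For $0\leq h<a$, the deficit of $B'\cup C$, with the last $h$ positions of $C$ omitted, is at least $a-h$.
\item[(D3)] For $0\leq h<b$, the deficit of the last $h$ positions of $D$ is at most $h$.
\end{itemize}
Moreover,
\[z^{-k}\Gamma_\pi(z)=\sum_\varepsilon z^{|\{i\in B'\,:\,\varepsilon_i=1\}|+|\{i\in C\cup D\,:\,\varepsilon_i=2\}|},\]
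where the sum is over these vectors.
\end{lemma}

\begin{proof}
Let $e$ denote the deficit accumulated up to and including a given position. At the $i$th position of $C$, the inequality in \eqref{eq:constraints} reads $r+2i-e\leq2r+i-1$, that is, $e\geq i-r+1$. This is vacuous for $i<r$, and the remaining cases are (D2). At the $i$th position of $D$, it reads
\[r+2|C|+2i-e\leq u+2r+|C|+i-1,\]
that is, $e\geq a+i-u$. The equation in \eqref{eq:constraints} requires equality at $i=u+b$, which is (D1). The cases $i\leq u$ follow from (D2) with $h=0$. Given (D1), the cases $i>u$ are (D3).

Suppose $n_0$ positions of $B'$ have deficit $1$, while $n_1$ and $n_2$ positions of $C\cup D$ have deficits $1$ and $2$, respectively. Then $d=n_0+n_1+2n_2$ and $|C|+|D|=k+d$. The number of coordinates of $c$ equal to $2$ is therefore $k+d-n_1-n_2=k+n_0+n_2$. Now use \eqref{eq:gammaCount}.
\end{proof}

\subsection{An Explicit Counterexample}

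\begin{proof}[Proof of \cref{thm:counter}]
The permutation in the theorem is $\pi(32,62,1,2)$, so $k=93$, $|B'|=|C|=32$, and $|D|=64$. Here, \cref{lem:deficits} requires that the total deficit be $3$, that $B'\cup C$ have positive deficit, and that the last position have deficit at most $1$. Thus, $z^{-93}\Gamma_\pi(z)$ is the coefficient of $\zeta^3$ in the product of
\[(1+z\zeta)^{32}(1+\zeta+z\zeta^2)^{32}-1\qquad\text{and}\qquad(1+\zeta)(1+\zeta+z\zeta^2)^{63}.\]
Put $w=1+z$. Since $(1+z\zeta)(1+\zeta+z\zeta^2)=1+w\zeta+2z\zeta^2+z^2\zeta^3$, the first factor is
\[32w\,\zeta+(64z+496w^2)\,\zeta^2+(32z^2+1984zw+4960w^3)\,\zeta^3+\cdots.\]
The second factor is $1+64\zeta+(2016+63z)\zeta^2+\cdots$. Therefore,
\begin{align*}
 \tfrac1{32}z^{-93}\Gamma_\pi(z)&=(z^2+62zw+155w^3)+(128z+992w^2)+w(2016+63z)\\
 &=155w^3+1118w^2+2017w-127\\
 &=155z^3+1583z^2+4718z+3163.
\end{align*}
Together with \eqref{eq:gamma}, this gives the stated formula for $D_\pi(x)$.

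We have $1118^2=1249924<1250540=4\cdot155\cdot2017$, so $155w^2+1118w+2017$ is positive for all real $w$. The cubic $w(155w^2+1118w+2017)-127$ is thus negative for $w\leq0$, and it has positive derivative for $w\geq0$. It has exactly one real zero, which is simple. Hence, $\Gamma_\pi(z)$ has two nonreal zeros. For each of these zeros $z_0$, the equation $x=z_0(1+x)^2$ has two distinct nonreal solutions, and these are zeros of $D_\pi(x)$ by \eqref{eq:gamma}.
\end{proof}

\subsection{Density}

\begin{lemma}\label{lem:limit}
Fix positive integers $a,b$ and a positive rational number $\rho$. Let $u\to\infty$ through values for which $r=\rho u$ is an integer, and let $\pi=\pi(r,u,a,b)$. Then, coefficientwise,
\[\frac{d!}{u^d}\,z^{-k}\Gamma_\pi(z)\longrightarrow\sum_{i=a}^d\binom di\bigl(\rho(1+z)\bigr)^i.\]
\end{lemma}

\begin{proof}
All the polynomials on the left have degree at most $d$, by \cref{lem:deficits}. Among the vectors with total deficit $d$, only $O(u^{d-1})$ have an entry equal to $2$ or a nonzero entry in one of the last $d$ positions of $C$ or of $D$. For the others, (D3) is automatic, and (D2) says just that $B'\cup C$ has deficit at least $a$. The number of these with $f$, $g$, and $h$ ones in $B'$, $C$, and $D$, respectively, is
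\[\frac{(\rho u)^f(\rho u)^gu^h}{f!\,g!\,h!}+O(u^{d-1}),\]
and each has weight $z^f$. Sum over $f+g+h=d$ with $f+g\geq a$, and collect the terms with $f+g=i$.
\end{proof}

\begin{proof}[Proof of \cref{thm:dense}]
Let $Z$ be the closure of the set of zeros of all nonzero polynomials $\Gamma_\pi(z)$. For $d>b\geq1$, define
\[P_{d,b}(\xi)=\sum_{h=0}^b\binom dh\Bigl(\frac\xi d\Bigr)^h.\]
With $a=d-b$, we have $\sum_{i=a}^d\binom diy^i=y^dP_{d,b}(d/y)$. Let $\xi$ be a zero of $P_{d,b}$, and note that $\xi\neq0$. By \cref{lem:limit} and Hurwitz's theorem, $-1+d/(\rho\xi)\in Z$ for every positive rational $\rho$. Since $Z$ is closed, it contains the whole ray
\[\{-1+c/\xi:c>0\}.\]

For fixed $b$, we have $P_{d,b}\to e_b$ as $d\to\infty$. By Hurwitz's theorem again, $Z$ contains this ray whenever $\xi$ is a zero of some $e_b$. The directions of these rays are dense by \cref{thm:Szego}, so $Z=\CC$.

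Finally, $x\mapsto x/(1+x)^2$ is an open map on $\CC\setminus\{-1\}$. The image of any nonempty open subset of $\CC\setminus\{-1\}$ therefore contains a zero of some nonzero $\Gamma_\pi(z)$. By \eqref{eq:gamma}, that subset contains a zero of $D_\pi(x)$.
\end{proof}

\section{Further Directions}\label{sec:questions}

\subsection{The Optimal Order for Peaks}
The order in \cref{thm:newton} equals the degree, so it cannot be lowered. We do not know the optimal orders in \cref{thm:weights} and \cref{cor:gamma}. The degree of $z^{-k}\Gamma_\pi(z)$ is at most $\lfloor(n-1-2k)/2\rfloor$, which suggests the following question.

\begin{question}
If $\pi\in S_n$ has $k$ descents and a nonempty fiber, must $z^{-k}\Gamma_\pi(z)$ be ultra-log-concave of order $\lfloor(n-1-2k)/2\rfloor$?
\end{question}

\subsection{Smaller Counterexamples}
The permutation in \cref{thm:counter} was chosen so that the computation could be checked by hand, and there is no reason to expect its size to be minimal.

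\begin{question}
What is the smallest $n$ for which some nonzero $D_\pi(x)$ with $\pi\in S_n$ has a nonreal zero?
\end{question}

\begin{thebibliography}{99}

\bibitem{BG} J.~van den Berg and A.~Gandolfi, BK-type inequalities and generalized random-cluster representations, \emph{Probab. Theory Related Fields} \textbf{157} (2013), 157--181.

\bibitem{Bona} M.~B\'ona, Symmetry and unimodality in $t$-stack sortable permutations, \emph{J. Combin. Theory Ser. A} \textbf{98} (2002), 201--209.

\bibitem{Actions} P.~Br\"and\'en, Actions on permutations and unimodality of descent polynomials, \emph{European J. Combin.} \textbf{29} (2008), 514--531.

\bibitem{BH} P.~Br\"and\'en and J.~Huh, Lorentzian polynomials, \emph{Ann. of Math.} \textbf{192} (2020), 821--891.

\bibitem{Counting} C.~Defant, Counting $3$-stack-sortable permutations, \emph{J. Combin. Theory Ser. A} \textbf{172} (2020), 105209.

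\bibitem{Fertilitopes} C.~Defant, Fertilitopes, \emph{Discrete Comput. Geom.} \textbf{70} (2023), 713--752.

\bibitem{Defant} C.~Defant, Log-concavity in Narayana transforms and stack-sorting fibers, arXiv:2611.13479 (2026).

\bibitem{Dowling} T.~A.~Dowling, On the independent set numbers of a finite matroid, \emph{Ann. Discrete Math.} \textbf{8} (1980), 21--28.

\bibitem{FifeOxley} T.~Fife and J.~Oxley, Laminar matroids, \emph{European J. Combin.} \textbf{62} (2017), 206--216.

\bibitem{Gandolfi} A.~Gandolfi, FKG (and other inequalities) via (generalized) FK representation (and iterated folding), arXiv:1801.00621 (2018).

\bibitem{KN} J.~Kahn and M.~Neiman, A strong log-concavity property for measures on Boolean algebras, \emph{J. Combin. Theory Ser. A} \textbf{118} (2011), 1749--1760; arXiv:0907.0243.

\bibitem{Sokal} A.~D.~Sokal, Chromatic roots are dense in the whole complex plane, \emph{Combin. Probab. Comput.} \textbf{13} (2004), 221--261.

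\bibitem{Szego} G.~Szeg\H{o}, \"Uber eine Eigenschaft der Exponentialreihe, \emph{Sitzungsber. Berl. Math. Ges.} \textbf{23} (1924), 50--64.

\bibitem{Wagner} D.~G.~Wagner, Weighted enumeration of spanning subgraphs with degree constraints, \emph{J. Combin. Theory Ser. B} \textbf{99} (2009), 347--357; arXiv:0803.1659.

\bibitem{West} J.~West, \emph{Permutations with forbidden subsequences and stack-sortable permutations}, Ph.D. thesis, MIT, 1990.

\end{thebibliography}

\end{document}
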